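# A direct proof of the Myhill–Nerode theorem for timed automata with integer resets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doveri, Ganty and Srivathsan characterized the languages of timed automata with integer resets by a Nerode-style equivalence. Their proof brings the automaton into a normal form through three successive transformations and then argues about its runs. We give a short, self-contained proof that uses no normal form. Maximality of the equivalence is one induction on a word, and monotonicity follows from maximality. Finiteness follows from a single invariant of the given automaton, which may be nondeterministic and have any number of clocks.

## 1. The theorem and what is new

Timed automata with integer resets (IRTA) [7] are timed automata [1] that reset clocks only on transitions testing some clock for equality with an integer. For a timed language $L$ and a constant $K\in\mathbb N$, Doveri, Ganty and Srivathsan defined an equivalence $\approx^{L,K}$ that compares residuals of $L$ up to a rescaling of time. The definitions are recalled in Section 2.

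**Theorem 1** ([3], Theorems 1.2 and 5.7). *Let $L$ be a timed language.*

*(a) $L$ is accepted by an IRTA if and only if, for some $K$, the equivalence $\approx^{L,K}$ is $K$-monotonic and has finite index.*

*(b) For every $K$, the equivalence $\approx^{L,K}$ is coarser than every $K$-monotonic, $L$-preserving equivalence.*

### The known proof

The proof in [3] first transforms the automaton three times.

1. It is made deterministic with one clock, by a theorem of Manasa and Krishna [6].
2. It is made *strict*: guards are regions, and exactly the equality guards reset. This is a theorem of Bhave and Guha [2], reproved in [3, Appendix A] by repeatedly duplicating the automaton.
3. It is refined to a *$K$-acceptor*, in which each location determines the region of the clock.

A further lemma transports runs of $K$-acceptors along the rescaling. Monotonicity, finite index and part (b) are all deduced from that lemma.

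I know of no other proof of Theorem 1. The same authors' 2026 paper [4] characterizes a different class, deterministic one-clock languages, by a different equivalence. It also works through $K$-acceptors.

### What is new

The contribution is a simpler proof, based on two observations.

**Part (b) should come first, and it needs no automaton.** It follows by iterating the definition of monotonicity (Lemma 2). It then implies that $\approx^{L,K}$ is $K$-monotonic as soon as *any* $K$-monotonic, $L$-preserving equivalence exists (Lemma 3).

**One such equivalence can be read off an arbitrary IRTA.** In [3], the function $c^K$ is the clock value of a strict automaton, which is why strictness is needed. But in every IRTA with constants at most $K$, every clock exceeds $c^K$ by a natural number, and this is enough (Lemma 4).

The three transformations and the run-transport lemma are therefore unnecessary. No earlier result is used without proof. The normal-form theorems become a corollary.

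We also obtain (b) in its full stated generality. The argument written in [3, Proposition 5.4] assumes that $L$ has a $K$-acceptor, and it uses a construction defined there only for equivalences of finite index. Lemma 2 needs neither assumption.

Several ingredients are inherited. The definitions, the elementary properties of the rescaling, the intermediate word in Lemma 3 and the quotient automaton in Lemma 5 come from [3]. Lemma 4 builds on the fact that all clocks of an IRTA share a fractional part [7], and on the use of sets of locations with integer offsets in [6].

## 2. Definitions

Fix a finite alphabet $\Sigma$ and $K\in\mathbb N=\{0,1,2,\dots\}$. A *timed word* is a finite sequence of pairs $(t\cdot a)$, each consisting of a delay $t\in\mathbb R_{\ge0}$ and a letter $a\in\Sigma$. Fix a set $L$ of timed words, and put $u^{-1}L=\{w: uw\in L\}$.

The *regions* are the sets
$$\{0\},\ (0,1),\ \{1\},\ \dots,\ \{K\},\ (K,\infty).$$
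Write $[y]$ for the region of $y$, and $y\equiv y'$ if $[y]=[y']$. Note that $y\equiv y'$ implies $y+n\equiv y'+n$ for all $n\in\mathbb N$.

### Automata

An IRTA has a finite set of locations, some initial and some final, a finite set $X$ of clocks, and finitely many transitions $(q,a,\varphi,Y,q')$. The guard $\varphi$ is a Boolean combination of tests $x<m$, $x=m$ and $x>m$, with $x\in X$ and constants $m\in\mathbb N$. The set $Y\subseteq X$ lists the clocks to be reset. If $Y\neq\emptyset$, then $\varphi$ must have a conjunct $x=m$ for some clock $x$.

A *configuration* is a pair $(q,\nu)$ with $\nu\colon X\to\mathbb R_{\ge0}$. From it, the transition above can read $(t\cdot a)$ if $\nu+t$ satisfies $\varphi$. The new location is $q'$, and the new valuation is $\nu+t$ with the clocks in $Y$ set to $0$. Runs start in an initial location with all clocks at $0$. A word is accepted if some run on it ends in a final location.

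### Monotonicity

Define $c=c^K$ by $c(\epsilon)=0$ and
$$c(u(t\cdot a))=\begin{cases}0&\text{if }c(u)+t\in\{0,1,\dots,K\},\\ c(u)+t&\text{otherwise.}\end{cases}$$
Thus $c$ is a clock that is reset at every opportunity. This is the recursive form of [3, Definition 3.2]. Since $\{0,\dots,K\}$ is a union of regions,
$$c(u)+t\equiv c(v)+t'\quad\Longrightarrow\quad c(u(t\cdot a))\equiv c(v(t'\cdot a)).\tag{1}$$

An equivalence $\sim$ on timed words is *$L$-preserving* if $L$ is a union of its classes. It is *$K$-monotonic* if, whenever $u\sim v$,

- $c(u)\equiv c(v)$, and
- $u(t\cdot a)\sim v(t'\cdot a)$ for all $a,t,t'$ with $c(u)+t\equiv c(v)+t'$.

We call an equivalence *admissible* if it is both $K$-monotonic and $L$-preserving.

### The rescaling

For $y\equiv y'$, define an increasing bijection $g_{y,y'}$ of $\mathbb R_{\ge0}$ as follows. If $[y]$ is a singleton or $(K,\infty)$, it is the identity. Otherwise $[y]=(m,m+1)$, and we put $\lambda=m+1-y$ and $\lambda'=m+1-y'$. Then $g_{y,y'}$ sends
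$$n\mapsto n,\qquad n+\lambda\mapsto n+\lambda'\qquad(n\in\mathbb N),$$
and is affine between consecutive break points. For all $t\ge0$,
$$y+t\equiv y'+g_{y,y'}(t).\tag{2}$$
In the identity case this holds because $y=y'$ or both exceed $K$. In the other case both sides are strictly increasing in $t$, start in $(m,m+1)$, and reach each integer $m+1+n$ at the same point $t=n+\lambda$.

For $c(u)\equiv c(v)$, define a map $\tau_{u,v}$ on timed words by $\tau_{u,v}(\epsilon)=\epsilon$ and
$$\tau_{u,v}\big((t\cdot a)\,w\big)=(s\cdot a)\;\tau_{u(t\cdot a),\,v(s\cdot a)}(w),\qquad s=g_{c(u),c(v)}(t).\tag{3}$$
The map on the right is defined, by (2) and (1).

This is the map $\tau_{u\to v}$ of [3]: each delay $t$ is replaced by $g_{y,y'}(t)$, where $y$ and $y'$ are the values of $c$ on the two words built so far. (That integer delays are fixed is left implicit there.)

We have $g_{y,y}=\mathrm{id}$ and $g_{y',y''}\circ g_{y,y'}=g_{y,y''}$, because in each identity the two sides agree at the break points and are affine between them. By (3) and induction on the length of the argument,
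$$\tau_{u,u}=\mathrm{id},\qquad \tau_{v,v'}\circ\tau_{u,v}=\tau_{u,v'}.$$
In particular, $\tau_{u,v}$ is a bijection with inverse $\tau_{v,u}$.

### The equivalence

Put $u\approx^{L,K}v$, or simply $u\approx v$, if $c(u)\equiv c(v)$ and $\tau_{u,v}(u^{-1}L)=v^{-1}L$. The two identities above show that $\approx$ is an equivalence. As $\tau_{u,v}$ is a bijection, the condition on residuals says that
$$uw\in L\iff v\,\tau_{u,v}(w)\in L\qquad\text{for all timed words }w.\tag{4}$$
Taking $w=\epsilon$ shows that $\approx$ is $L$-preserving.

## 3. The proof

The first two lemmas hold for every $L$ and involve no automata. The last two do not involve the rescaling.

**Lemma 2.** *Every admissible equivalence $\sim$ is contained in $\approx$.*

*Proof.* We show by induction on $|w|$ that $uw\sim v\,\tau_{u,v}(w)$ for all pairs $u\sim v$. This is trivial for $w=\epsilon$. For $w=(t\cdot a)w_1$, take $s$ as in (3). By (2) and monotonicity, $u(t\cdot a)\sim v(s\cdot a)$. Now apply the induction hypothesis to this pair and $w_1$.

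So if $u\sim v$, then (4) holds because $\sim$ is $L$-preserving, and $c(u)\equiv c(v)$ because $\sim$ is $K$-monotonic. ∎

**Lemma 3.** *If an admissible equivalence $\sim$ exists, then $\approx$ is $K$-monotonic.*

*Proof.* Let $u\approx v$. Then $c(u)\equiv c(v)$ by definition. Suppose $c(u)+t\equiv c(v)+t'$, and take $s$ as in (3). Then
$$u(t\cdot a)\ \approx\ v(s\cdot a)\ \sim\ v(t'\cdot a).$$
For the first relation, the regions of $c$ agree by (2) and (1). By (3), its condition on residuals is just (4) for the words $w$ that begin with $(t\cdot a)$.

The second relation is monotonicity applied to $v\sim v$, since $c(v)+s\equiv c(u)+t\equiv c(v)+t'$.

By Lemma 2 we may replace $\sim$ by $\approx$. Hence $u(t\cdot a)\approx v(t'\cdot a)$. ∎

**Lemma 4.** *If $L$ is accepted by an IRTA with constants at most $K$, then some admissible equivalence has finite index.*

*Proof.* We first show that every configuration $(q,\nu)$ reached on a word $u$ satisfies
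$$\nu(x)-c(u)\in\mathbb N\qquad\text{for every clock }x.\tag{5}$$
This holds for $u=\epsilon$. Suppose it holds for $u$, and read $(t\cdot a)$. After the delay, all clock values lie in $z+\mathbb N$, where $z=c(u)+t$.

- If $z\in\{0,\dots,K\}$, then $c$ becomes $0$, and every clock, reset or not, has a value in $\mathbb N$.
- Otherwise $c$ becomes $z$, and $z+\mathbb N$ is disjoint from $\{0,\dots,K\}$. So no test $x=m$ succeeds, and no clock is reset.

In both cases (5) is preserved.

Write $[\nu]=([\nu(x)])_{x\in X}$, and define
$$S(u)=\{(q,[\nu]) : (q,\nu)\text{ is reached on }u\},$$
$$u\sim v\iff c(u)\equiv c(v)\ \text{ and }\ S(u)=S(v).$$
This equivalence has finite index. It is $L$-preserving, because $u\in L$ exactly when a final location occurs in $S(u)$.

For monotonicity, let $u\sim v$ and $c(u)+t\equiv c(v)+t'$. By (1) and symmetry, it suffices to show that $S(u(t\cdot a))\subseteq S(v(t'\cdot a))$. Let $(q,\nu)$ be reached on $u$, and choose $(q,\nu')$ reached on $v$ with $[\nu']=[\nu]$. We claim that $\nu(x)+t\equiv\nu'(x)+t'$ for every clock $x$.

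If $\nu(x)>K$, both sides exceed $K$. Otherwise $\nu(x)$ and $\nu'(x)$ are at most $K$, and by (5) so are $c(u)$ and $c(v)$. Numbers in the same bounded region have the same integer part, so (5) gives
$$\nu(x)-c(u)=\lfloor\nu(x)\rfloor-\lfloor c(u)\rfloor=\lfloor\nu'(x)\rfloor-\lfloor c(v)\rfloor=\nu'(x)-c(v).$$
Adding this natural number to both sides of $c(u)+t\equiv c(v)+t'$ proves the claim.

Thus $\nu+t$ and $\nu'+t'$ satisfy the same guards. Any transition that reads $(t\cdot a)$ from $(q,\nu)$ therefore reads $(t'\cdot a)$ from $(q,\nu')$, and leads to the same location and the same regions. ∎

**Lemma 5.** *If some admissible equivalence has finite index, then $L$ is accepted by a deterministic one-clock IRTA with constants at most $K$.*

*Proof.* Take the classes $\langle u\rangle$ as locations. The initial location is $\langle\epsilon\rangle$, and the final locations are the classes contained in $L$. For all $u,t,a$, include an $a$-transition from $\langle u\rangle$ to $\langle u(t\cdot a)\rangle$ with guard $x\in[c(u)+t]$. It resets $x$ exactly when this region is a singleton.

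There are finitely many distinct transitions, and they define an IRTA with constants at most $K$. By monotonicity, the source, letter and guard of a transition determine its target. Distinct guards are disjoint, so the automaton is deterministic.

By induction on $|u|$, reading $u$ leads to location $\langle u\rangle$ with clock value $c(u)$. So $u$ is accepted exactly when $u\in L$. ∎

**Proof of Theorem 1.** Part (b) is Lemma 2.

For (a), suppose $L$ is accepted by an IRTA, and let $K$ be any bound on its constants. Lemma 4 gives an admissible equivalence of finite index. Then $\approx^{L,K}$ has finite index by Lemma 2 and is $K$-monotonic by Lemma 3.

Conversely, if $\approx^{L,K}$ is $K$-monotonic and has finite index, then it is admissible, and Lemma 5 applies. ∎

Both directions keep the same $K$, as in [3].

## 4. Two consequences

Nothing in this section is needed for Theorem 1. First, the normal form on which the earlier proof depends follows from our lemmas.

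**Corollary 6** ([2, 3, 6]). *Every IRTA with constants at most $K$ accepts the same language as some $K$-acceptor.*

*Proof.* Apply Lemmas 4 and 5. The resulting automaton is deterministic, has one clock, has constants at most $K$, and has a run on every word. Its guards are regions, and exactly the equality guards reset. The location $\langle u\rangle$ determines the region of the clock value $c(u)$. These properties define a $K$-acceptor. ∎

Second, Lemmas 2 and 3 explain what the monotonicity hypothesis in Theorem 1 means. Define the *region word* of a timed word by
$$\rho(\epsilon)=\epsilon,\qquad \rho(u(t\cdot a))=\rho(u)\,\big([c(u)+t],a\big).$$
It is an ordinary word over a finite alphabet. Such encodings are standard [5, 8]. The next statement is a counterpart, without finiteness assumptions, of the description by half-integral words in [3, Section 6].

**Proposition 7.** *The equivalence $\approx$ is $K$-monotonic if and only if membership of $u$ in $L$ depends only on $\rho(u)$. In that case*
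$$u\approx v\iff c(u)\equiv c(v)\ \text{ and }\ \rho(u)^{-1}\rho(L)=\rho(v)^{-1}\rho(L).$$

*Proof.* By induction on length, two words with the same region word are related by every $K$-monotonic equivalence. Since $\approx$ is $L$-preserving, this proves "only if".

Now suppose that membership depends only on $\rho$, and let $\sim$ be the equivalence on the right-hand side. It is $L$-preserving, since $u\in L$ exactly when $\rho(u)\in\rho(L)$. It is $K$-monotonic by (1), and because equality of residuals is preserved by appending a common letter. By Lemmas 2 and 3, $\sim$ is contained in $\approx$, and $\approx$ is $K$-monotonic.

For the reverse inclusion, let $u\approx v$ and $\rho(u)\gamma\in\rho(L)$. Write $\rho(u)\gamma=\rho(u'w)$ with $u'w\in L$ and $\rho(u')=\rho(u)$. Then $u'\approx u\approx v$, so $v\,\tau_{u',v}(w)\in L$. By (2) and (3), this word has region word $\rho(v)\gamma$. Hence $\rho(v)\gamma\in\rho(L)$. By symmetry, $u\sim v$. ∎

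So whenever $\approx^{L,K}$ is $K$-monotonic, it is the classical Nerode equivalence of $\rho(L)$, pulled back to timed words and refined by the region of $c$.

## References

Result numbers for [3] refer to its arXiv version.

[1] R. Alur and D. L. Dill. A theory of timed automata. *Theoretical Computer Science* 126 (1994), 183–235.

[2] D. Bhave and S. Guha. Adding dense-timed stack to integer reset timed automata. In *Reachability Problems (RP 2017)*, LNCS, Springer, 2017.

[3] K. Doveri, P. Ganty and B. Srivathsan. A Myhill-Nerode style characterization for timed automata with integer resets. In *FSTTCS 2024*, LIPIcs 323, Article 21. arXiv:2410.02464.

[4] K. Doveri, P. Ganty and B. Srivathsan. A Myhill-Nerode characterization and active learning for one-clock timed automata. arXiv:2601.15104, 2026.

[5] O. Grinchtein, B. Jonsson and M. Leucker. Learning of event-recording automata. *Theoretical Computer Science* 411 (2010), 4029–4054.

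[6] L. Manasa and S. N. Krishna. Integer reset timed automata: clock reduction and determinizability. arXiv:1001.1215, 2010.

[7] P. V. Suman, P. K. Pandya, S. N. Krishna and L. Manasa. Timed automata with integer resets: language inclusion and expressiveness. In *FORMATS 2008*, LNCS 5215, Springer, 78–92.

[8] Y. Teng, M. Zhang and J. An. Learning deterministic multi-clock timed automata. arXiv:2404.07823, 2024.
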